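\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}

\begin{document}

\title{Quantum chromatic numbers via spectral rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Paulsen--Todorov characterisation of the
relativistic and the approximate quantum chromatic numbers of a graph by
operator system tensor products. No measurement is dilated: a strategy is
made projective, on its own Hilbert space, by rounding each player's mean
colour to the nearest integer.
\end{abstract}

\maketitle

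\section{Introduction}\label{s_intro}

The chromatic number $\chi(G)$ of a finite simple graph $G$ is the least
number of colours with which its vertices can be labelled so that neighbours
get different labels. It can be described by a game \cite{ahks,cmnsw}.
Two players, who cannot communicate, each receive a vertex and return one of
$c$ colours. They lose if they give different colours to the same vertex, or
the same colour to adjacent vertices. Classical players can be sure to win
exactly when $c\geq\chi(G)$. Quantum players obtain their answers by measuring
a shared state. A measurement is a \emph{POVM}, that is, a tuple of positive
operators with sum $I$; it is a \emph{PVM} if these operators are projections.

Paulsen and Todorov \cite{pt} attached a chromatic number to each of several
models of quantum play, in which the measurements act on separate tensor
factors or merely commute, and the players win with certainty or with
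probability arbitrarily close to one. Their main result
\cite[Theorems 2.7 and 2.8]{pt} identifies these numbers with two parameters,
$\chi_{\rm qc}$ and $\chi_{\rm qmin}$, defined by states on operator system
tensor products:
$$\chi_{\rm qc}(G)=\chi_{\rm qar}(G)=\chi_{\rm qr}(G),\qquad
\chi_{\rm qmin}(G)=\chi_{\rm qas}(G)=\chi_{\rm qa}(G).$$
It also states that the first number is attained by PVM's, and that the second
can be read off from the minimal tensor square of a group C*-algebra. We prove
all of these assertions in Theorems \ref{th_c} and \ref{th_min}.

The original proof embeds the operator system tensor products into tensor
products of C*-algebras, using universal C*-covers and Boca's theorem
\cite{boca} on free products of completely positive maps. It then extends
states, approximates them by convex combinations of vector states, and takes
weak* limits. Closely related descriptions of quantum correlations are due to
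Fritz \cite{fritz} and Junge et al.\ \cite{jnppsw}, and the extension to all
games in \cite[Section 3]{lmprsstw} goes through the arguments of \cite{pt}.
Boca's theorem now has a short proof \cite{dk}. For the present purpose it can
also be replaced by an explicit simultaneous Naimark dilation, in which one
adjoins ancillas, dilates each POVM, and checks that the two players still
commute; see \cite[Proposition 9]{jnppsw} and, for a recent account,
\cite[Lemma B.1]{ez}.

Our proof differs in two respects. First, we never describe a state space or
embed one tensor product in another. We only ask whether one positive element,
the \emph{loss}, dominates a positive multiple of the unit. For the two
operator system tensor products, this is answered by the definitions of their
cones. Second, dilation is replaced by a formula: a POVM $(E_k)_{k=1}^c$ is
exchanged for the PVM
$$P_i={\bf 1}_{(i-\frac12,\,i+\frac12]}\Big(\sum_{k=1}^c kE_k\Big),
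\qquad i=1,\dots,c.$$
This preserves commutation and tensor factors automatically, and the triangle
inequality shows that it increases the loss by at most a constant factor.
Beyond the definitions, the tools are the spectral theorem, Krein's extension
theorem for states, and the GNS construction.

Several ingredients have precedents. The loss is the operator form of the
graph functional of \cite{psstw}. That the two players' operators agree on the
state of a perfect strategy was observed in \cite[Proposition 4.4]{pt} and
\cite[Theorem 5.5]{psstw}, and \cite[Section 5]{pszz} deduces from this that
such strategies are projective on the support of the state. Almost projective
POVM's were corrected to PVM's by Kempe and Vidick \cite{kv}, by Kim, Paulsen
and Schafhauser \cite[Lemma 3.5]{kps}, and by de la Salle
\cite[Theorem 1.1]{dls}. The last result is the closest to our Lemma
\ref{l_round}. Its constant is much better, but its PVM depends on the state
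and its proof uses the type decomposition of von Neumann algebras. Encoding
several projections in a single self-adjoint element is a familiar device in
lifting arguments for C*-algebras. We have not seen it used to obtain the
operator inequality of Lemma \ref{l_round}.

We recall the definitions we need from \cite{kptt}, in the form given in
\cite[Section 3]{kavruk}. Let $\cl S$ and $\cl T$ be operator systems, let
$u\in\cl S\otimes\cl T$, and write ucp for unital completely positive. Then $u$
is positive in $\cl S\otimes_{\min}\cl T$ if $(\phi\otimes\psi)(u)\geq0$ for
all ucp maps $\phi:\cl S\to M_p$ and $\psi:\cl T\to M_q$, $p,q\in\bb N$. It is
positive in $\cl S\otimes_{\rm c}\cl T$ if $(\phi\cdot\psi)(u)\geq 0$ for all
ucp maps $\phi$ and $\psi$ into a common $\cl B(H)$ with commuting ranges,
where $(\phi\cdot\psi)(x\otimes y)=\phi(x)\psi(y)$. Krein's Theorem says that
every state of an operator subsystem extends to a state of the ambient
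operator system. We call an element $a$ \emph{strictly positive} if
$a\geq\epsilon1$ for some $\epsilon>0$.

\section{The chromatic numbers and their tensor descriptions}\label{s_main}

Let $V$ be the vertex set of $G$, let $n=|V|$, and write $v\sim w$ for
adjacency. Colours range over $\{1,\dots,c\}$. The losing plays form the set
$$\Lambda=\{(v,i,v,j): v\in V,\ i\neq j\}\cup
\{(v,i,w,i): v\sim w,\ 1\leq i\leq c\}.$$

A \emph{strategy} $(E,F)$ on a Hilbert space $H$ consists of POVM's
$(E_{v,i})_{i=1}^c$ and $(F_{w,j})_{j=1}^c$ on $H$, $v,w\in V$, such that every
$E_{v,i}$ commutes with every $F_{w,j}$. It is \emph{projective} if these are
PVM's. It is \emph{spatial} if $H=H_1\otimes H_2$, with
$E_{v,i}\in\cl B(H_1)\otimes I$ and $F_{w,j}\in I\otimes\cl B(H_2)$, and
\emph{finite} if, in addition, $H_1$ and $H_2$ are finite dimensional. Set
$$L(E,F)=\sum_{(v,i,w,j)\in\Lambda}E_{v,i}F_{w,j}.$$
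Each summand is a positive contraction. The \emph{loss} of the strategy at a
unit vector $\xi\in H$ is $\langle L(E,F)\xi,\xi\rangle$.

\begin{defn}\label{d_op}
(i) The numbers $\chi_{\rm qr}(G)$, $\chi_{\rm qs}(G)$ and $\chi_{\rm q}(G)$
are the least $c$ for which some strategy, spatial strategy or finite
strategy, respectively, has loss zero at some unit vector.

(ii) The numbers $\chi_{\rm qar}(G)$, $\chi_{\rm qas}(G)$ and
$\chi_{\rm qa}(G)$ are the least $c$ for which strategies, spatial strategies
or finite strategies, respectively, achieve arbitrarily small loss.
\end{defn}

Let $\cl S=\cl S(n,c)$ be the operator system coproduct of $n$ copies of
$\ell^\infty_c$, and let $(e_{v,i})_{i=1}^c$ be the standard basis of the
$v$-th copy. Its defining property is that the ucp maps
$\phi:\cl S\to\cl B(H)$ correspond, through $E_{v,i}=\phi(e_{v,i})$, to the
families of $n$ POVM's on $H$. Put
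$$\lambda=\sum_{(v,i,w,j)\in\Lambda}e_{v,i}\otimes e_{w,j}.$$

\begin{defn}\label{d_tens}
The numbers $\chi_{\rm qc}(G)$ and $\chi_{\rm qmin}(G)$ are the least $c$ for
which some state of $\cl S\otimes_{\rm c}\cl S$ or of
$\cl S\otimes_{\min}\cl S$, respectively, vanishes at $\lambda$.
\end{defn}

In \cite{pt} the conditions are imposed on each summand separately. Since
there are finitely many summands and all are positive, the definitions are the
same.

The pairs of ucp maps that define the two cones are precisely the strategies
and the finite strategies, and they send $\lambda$ to $L(E,F)$. Hence, for
$\epsilon\geq0$,
\begin{equation}\label{eq_cones}
\begin{aligned}
\lambda\geq\epsilon1\mbox{ in }\cl S\otimes_{\rm c}\cl S
&\iff L(E,F)\geq\epsilon I\mbox{ for all strategies},\\
\lambda\geq\epsilon1\mbox{ in }\cl S\otimes_{\min}\cl S
&\iff L(E,F)\geq\epsilon I\mbox{ for all finite strategies}.
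\end{aligned}
\end{equation}

The first lemma is standard.

\begin{lemma}\label{l_state}
A positive element $a$ of an operator system is annihilated by some state if
and only if it is not strictly positive.
\end{lemma}
\begin{proof}
If $a\geq\epsilon1$ then $s(a)\geq\epsilon$ for every state $s$. Suppose that
$a$ is not strictly positive. If $\alpha1+\beta a\geq0$ with
$\alpha,\beta\in\bb R$, then $\alpha\geq0$, for otherwise $\beta>0$ and
$a\geq(-\alpha/\beta)1$. Thus $\alpha1+\beta a\mapsto\alpha$ is a well-defined
state on ${\rm span}\{1,a\}$, and Krein's Theorem extends it.
\end{proof}

\begin{lemma}\label{l_round}
For every strategy $(E,F)$ on $H$ there is a projective strategy $(P,Q)$ on
$H$ such that
$$L(P,Q)\leq C\,L(E,F),\qquad\mbox{where } C=81n^2c^8.$$
If $(E,F)$ is spatial on $H_1\otimes H_2$, then so is $(P,Q)$.
\end{lemma}
\begin{proof}
Let $h_i$ be the indicator function of $(i-\frac12,i+\frac12]$, and set
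$$X_v=\sum_k kE_{v,k},\quad Y_w=\sum_k kF_{w,k},\quad
P_{v,i}=h_i(X_v),\quad Q_{w,j}=h_j(Y_w).$$
The spectra of $X_v$ and $Y_w$ lie in $[1,c]$, so these are PVM's. By the
spectral theorem, $P_{v,i}$ commutes with all $F_{w,j}$ and $Q_{w,j}$, and
$Q_{w,j}$ commutes with all $E_{v,i}$. Tensor factors are preserved because
$h_i(X\otimes I)=h_i(X)\otimes I$. Also, $|h_i(t)-\delta_{ij}|\leq2|t-j|$,
since the left hand side is at most $1$ and vanishes when $|t-j|<\frac12$.
Therefore $\|(P_{v,i}-\delta_{ij})x\|\leq2\|(X_v-j)x\|$ for all $x\in H$.

Fix $\xi\in H$ and let $\eta=\langle L(E,F)\xi,\xi\rangle^{1/2}$. As $T^2\leq T$
for a positive contraction $T$, we have $\|E_{v,i}F_{w,j}\xi\|\leq\eta$
whenever $(v,i,w,j)\in\Lambda$. It follows that
\begin{equation}\label{eq_sync}
\|(E_{v,i}-F_{v,i})\xi\|
=\Big\|\sum_{j\neq i}(E_{v,i}F_{v,j}-E_{v,j}F_{v,i})\xi\Big\|\leq2c\eta
\end{equation}
and
\begin{align*}
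\|(P_{v,i}-F_{v,i})\xi\|
&\leq\sum_j\|(P_{v,i}-\delta_{ij})F_{v,j}\xi\|
\leq2\sum_j\|(X_v-j)F_{v,j}\xi\|\\
&\leq2\sum_{j,k}|k-j|\,\|E_{v,k}F_{v,j}\xi\|\leq2c^3\eta.
\end{align*}
Thus $\|(P_{v,i}-E_{v,i})\xi\|\leq4c^3\eta$ and, by symmetry,
$\|(Q_{w,j}-F_{w,j})\xi\|\leq4c^3\eta$. For $(v,i,w,j)\in\Lambda$, the identity
$$P_{v,i}Q_{w,j}=P_{v,i}(Q_{w,j}-F_{w,j})+F_{w,j}(P_{v,i}-E_{v,i})
+E_{v,i}F_{w,j}$$
now gives
$\langle P_{v,i}Q_{w,j}\xi,\xi\rangle=\|P_{v,i}Q_{w,j}\xi\|^2\leq(9c^3\eta)^2$.
Sum over $\Lambda$, which has at most $n^2c^2$ elements.
\end{proof}

\begin{theorem}\label{th_c}
For a graph $G$ and $c\in\bb N$, the following are equivalent:

(i) \ \ some state of $\cl S\otimes_{\rm c}\cl S$ vanishes at $\lambda$;

(ii) \ strategies achieve arbitrarily small loss;

(iii) some strategy has loss zero at a unit vector;

(iv) some projective strategy has loss zero at a unit vector.

\noindent Consequently, $\chi_{\rm qc}(G)=\chi_{\rm qar}(G)=\chi_{\rm qr}(G)$,
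and (i)--(iv) hold if and only if $\chi_{\rm qc}(G)\leq c$.
\end{theorem}
\begin{proof}
(i)$\Leftrightarrow$(ii) By Lemma \ref{l_state} and (\ref{eq_cones}), each
condition says that $\lambda$ is not strictly positive in
$\cl S\otimes_{\rm c}\cl S$.

(ii)$\Rightarrow$(iv) For each $m\in\bb N$ choose a strategy achieving loss
below $1/m$, and let $(E,F)$, acting on $H$, be their direct sum. Then
$L(E,F)$ is not strictly positive. Neither is $L(P,Q)$, where $(P,Q)$ is given
by Lemma \ref{l_round}. By Lemma \ref{l_state}, some state of $\cl B(H)$
vanishes at $L(P,Q)$. Its GNS representation carries $(P,Q)$ to a projective
strategy with loss zero at the cyclic vector.

(iv)$\Rightarrow$(iii)$\Rightarrow$(ii) is trivial.

Finally, appending a zero operator to every POVM does not change $L(E,F)$, so
(ii) passes from $c$ to $c+1$. This gives the last assertion.
\end{proof}

For the spatial models, let $F(n,c)$ be the free product of $n$ copies of
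$\bb Z_c$ and let $\cl A=C^*(F(n,c))$. This is the universal unital C*-algebra
generated by $n$ PVM's $(p_{v,i})_{i=1}^c$, namely the spectral projections of
the generators of the group. Put
$\hat\lambda=\sum_{(v,i,w,j)\in\Lambda}p_{v,i}\otimes p_{w,j}$. In \cite{pt},
$p_{v,i}$ is identified with $e_{v,i}$ through a complete order embedding of
$\cl S$ into $\cl A$; we shall not use this embedding.

\begin{theorem}\label{th_min}
For a graph $G$ and $c\in\bb N$, the following are equivalent:

(i) \ \ some state of $\cl S\otimes_{\min}\cl S$ vanishes at $\lambda$;

(ii) \ some state of $\cl A\otimes_{\min}\cl A$ vanishes at $\hat\lambda$;

(iii) spatial strategies achieve arbitrarily small loss;

(iv) finite strategies achieve arbitrarily small loss.

\noindent Consequently,
$\chi_{\rm qmin}(G)=\chi_{\rm qas}(G)=\chi_{\rm qa}(G)$, and (i)--(iv) hold if
and only if $\chi_{\rm qmin}(G)\leq c$.
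\end{theorem}
\begin{proof}
(i)$\Leftrightarrow$(iv) follows from Lemma \ref{l_state} and
(\ref{eq_cones}), as before.

(ii)$\Rightarrow$(iii) Represent $\cl A$ faithfully on a Hilbert space $K$, so
that $\cl A\otimes_{\min}\cl A\subseteq\cl B(K\otimes K)$. Then
$\hat\lambda=L(E,F)$ for the spatial strategy $E_{v,i}=p_{v,i}\otimes I$,
$F_{w,j}=I\otimes p_{w,j}$. By (ii), this operator is not strictly positive.

(iii)$\Rightarrow$(iv) Let a spatial strategy have loss below $\epsilon$ at
$\xi\in H_1\otimes H_2$. After a small perturbation, $\xi$ is a finite sum of
elementary tensors, and so lies in $K_1\otimes K_2$ for some finite
dimensional subspaces $K_1\subseteq H_1$ and $K_2\subseteq H_2$. Compressing
the POVM's to $K_1$ and $K_2$ gives a finite strategy with the same loss
at $\xi$.

(iv)$\Rightarrow$(ii) If (ii) fails then, by Lemma \ref{l_state},
$\hat\lambda\geq\epsilon1$ for some $\epsilon>0$. Let $(E,F)$ be a finite
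strategy on $H_1\otimes H_2$. The PVM's given by Lemma \ref{l_round} define
representations $\pi_1$ and $\pi_2$ of $\cl A$ on $H_1$ and $H_2$, and
$$\epsilon I\leq(\pi_1\otimes\pi_2)(\hat\lambda)=L(P,Q)\leq C\,L(E,F).$$
Since $C$ does not depend on the strategy, (iv) fails.

The last assertion follows as in Theorem \ref{th_c}.
\end{proof}

\section{Inequalities and the classical case}\label{s_ineq}

The proof of the main result is complete. For the reader's convenience we
derive the principal inequalities of \cite{pt}. The arguments in this section
are essentially those of \cite{pt} and \cite{cmrssw}.

The number $\chi_{\rm vect}(G)$ is the least $c$ for which there are vectors
$x_{v,i}$ in a Hilbert space such that $\sum_i x_{v,i}$ is a unit vector $\xi$
independent of $v$, and $\langle x_{v,i},x_{w,j}\rangle\geq0$, with equality
on $\Lambda$. Let $\cl P$ be the set of positive semidefinite matrices
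$M=(M_{vw})_{v,w\in V}$ with non-negative entries and $M_{vw}=0$ for $v\sim w$,
and let $J$ be the matrix of ones. Schrijver's number $\vartheta^-(G)$ is the
largest sum of entries of a matrix in $\cl P$ of trace one. Szegedy's number
$\vartheta^+(\overline G)$ is the least $t$ for which some $M\in\cl P$ with
unit diagonal satisfies $tM\geq J$ in the operator order.

\begin{proposition}
For every graph $G$, we have $n\leq\chi_{\rm vect}(G)\vartheta^-(G)$ and
$$\vartheta^+(\overline G)\leq\chi_{\rm vect}(G)\leq\chi_{\rm qc}(G)
\leq\chi_{\rm qmin}(G)\leq\chi_{\rm qs}(G)\leq\chi_{\rm q}(G)\leq\chi(G).$$
\end{proposition}
\begin{proof}
The last four inequalities follow from $\chi_{\rm qc}=\chi_{\rm qar}$ and
$\chi_{\rm qmin}=\chi_{\rm qas}$, because a colouring is a finite strategy on
$\bb C\otimes\bb C$ with loss zero. If $(E,F)$ has loss zero at $\xi$, then
$x_{v,i}:=E_{v,i}\xi=F_{v,i}\xi$ by (\ref{eq_sync}). Hence
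$\langle x_{v,i},x_{w,j}\rangle=\langle E_{v,i}F_{w,j}\xi,\xi\rangle$, and
$\chi_{\rm vect}\leq\chi_{\rm qr}=\chi_{\rm qc}$.

Given vectors as in the definition of $\chi_{\rm vect}$, let
$M_{vw}=\sum_i\langle x_{v,i},x_{w,i}\rangle$. Then $M\in\cl P$ has unit
diagonal, and $cM\geq J$ because
$M_{vw}-1/c=\sum_i\langle x_{v,i}-\xi/c,\,x_{w,i}-\xi/c\rangle$. Thus
$\vartheta^+(\overline G)\leq c$, and the matrix $M/n$ shows that
$\vartheta^-(G)\geq n/c$.
\end{proof}

\begin{remark}
For maps $f,g:V\to\{1,\dots,c\}$, let $\lambda_0(f,g)$ be the number of pairs
$(v,w)$ with $(v,f(v),w,g(w))\in\Lambda$. The function $\lambda_0$ has a zero
if $c\geq\chi(G)$, and $\lambda_0\geq1$ otherwise. So if $c<\chi(G)$, every
state on an operator system of functions containing $\lambda_0$, and every
random choice of $(f,g)$, gives $\lambda_0$ a value of at least $1$. This
yields the two descriptions of $\chi(G)$ in
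\cite[Proposition 2.3 and Theorem 2.4]{pt}.
\end{remark}

\section{Conclusions and Questions}

The only property of $\Lambda$ used in Lemma \ref{l_round} is that it contains
every $(v,i,v,j)$ with $i\neq j$. The equivalences (i)--(iv) in Theorems
\ref{th_c} and \ref{th_min} therefore hold, with the same proofs, for all
synchronous games. Unlike dilation, rounding changes a general correlation. It
does not recover the complete order embedding of \cite[Lemma 2.6]{pt}, which
turns out to be more than the characterisation of the chromatic numbers
requires.

We made no attempt to optimise $C$. The constant in de la Salle's theorem
\cite{dls}, where the PVM may depend on the state, is independent of the
number of outcomes. This suggests the following problem.

\begin{question}
Does Lemma \ref{l_round} hold with a constant that is independent of $c$?
\end{question}

\end{document}
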